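\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CU}{\mathcal U}
\newcommand{\Me}{\mathfrak M_e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}

\title{Complete initial trace of positive solutions to fractional diffusion equations with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the nonnegative solutions of
$$\prt_tu+(-\Delta)^su+t^\beta u^p=0\quad\text{in }(0,\infty)\times\R^N$$
for all $N\ge1$, $0<s<1$, $\beta>-1$ and $p>1$. We exhibit an explicit cone of functions $\phi$ for which $\lim_{t\to0}\int u(t,x)\phi(x)\,dx$ always exists. These limits set up an order isomorphism between the solutions and the additive lower semicontinuous functionals on the cone. Every solution is a decreasing limit of $\sigma$-moderate solutions and is described by a measure and a weight. We also characterize the removable compact sets, and the couples $(\CS,\nu)$ which are initial traces in the sense of Chen and V\'eron.
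\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to recover the nonnegative solutions of
\begin{equation}\label{gen}
\prt_tu+(-\Delta)^su+f(t,x,u)=0\quad\text{in }Q_\infty=(0,\infty)\times\R^N
\end{equation}
from their behaviour at $t=0$. Here $N\ge1$, $0<s<1$, and $f\ge0$ is a Carath\'eodory function. We write
$$L\chi(x)=(-\Delta)^s\chi(x)=a\,{\rm p.v.}\!\int(\chi(x)-\chi(y))W(x-y)\,dy,\qquad W(x)=|x|^{-N-2s},$$
where $a=a_{N,s}>0$. We denote by $H(t,x)$ the kernel of $P_t=e^{-tL}$, and set
$$\Phi=H(1,\cdot)\asymp(1+|x|)^{-N-2s},\qquad \|u\|_*=\int_0^1\!\!\int|u|\Phi\,dxdt.$$
A \emph{solution} is a nonnegative classical solution which belongs to $L^1_{loc}(0,\infty;L^1(\Phi\,dx))$.

Following Chen and V\'eron \cite{CV}, let $\CS_u$ be the set of points $z$ such that
\begin{equation}\label{sing}
\limsup_{t\to0}\int_{B_\rho(z)}u(t,x)\,dx=\infty\quad\text{for all }\rho>0,
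\end{equation}
and let $\tilde\CS_u$ be the set of points near which $\int_0^1f(t,x,u)\,dt$ is not integrable. They proved that $u(t)$ converges to a Radon measure $\nu_u$ outside $\tilde\CS_u$, so that $\CS_u\subset\tilde\CS_u$. Their further results on the singular set assume either $\|u\|_*<\infty$ or a growth condition on $f$ \cite[Th.~A--D]{CV}. We first observe that a local bound on $f$ is enough to identify the two sets.

\begin{thm}\label{A}
Assume that for all $R,M>0$ there is $f_{R,M}\in L^1(0,1)$ such that $f(t,x,v)\le f_{R,M}(t)$ for $|x|\le R$ and $0\le v\le M$. Let $u\in C^{1,2}(Q_\infty)$ be a solution of \eqref{gen}. Then $\|u\|_*<\infty$, or else $u(t,\cdot)\to\infty$ locally uniformly as $t\to0$. In both cases $\CS_u=\tilde\CS_u$, and the upper limit in \eqref{sing} is a limit.
\end{thm}

We call $Tr(u)=(\CS_u,\nu_u)$ the \emph{rough trace} and put $\CR_u=\R^N\setminus\CS_u$. The other results concern the equation
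\begin{equation}\label{eq}
\prt_tu+(-\Delta)^su+t^\beta u^p=0\quad\text{in }Q_\infty,\qquad\beta>-1,\quad p>1.
\end{equation}
We set
$$r=\frac p{p-1},\qquad\alpha=\frac{1+\beta}{p-1},\qquad p^*_\beta=1+\frac{2s(1+\beta)}N,\qquad U(t)=\alpha^{\frac1{p-1}}t^{-\alpha}.$$
The function $U$ is the largest solution \cite[Th.~D]{CV}. The word capacity refers to the Bessel capacity with indices $\bigl(\frac{2s(1+\beta)}p,r\bigr)$.

For $s=1$ and $\beta=0$, Marcus and V\'eron \cite{MV} determined the possible rough traces and proved that they classify the solutions if $p<1+\frac2N$. For larger $p$, Gkikas and V\'eron \cite{GV} obtained a classification by Borel measures adapted to a fine topology. They did so by proving that every solution is \emph{$\sigma$-moderate}, that is, an increasing limit of solutions with bounded measures as initial data.

For $s<1$ we know of no classification in the literature. Chen, V\'eron and Wang \cite{CVW} studied isolated singularities and found that a single one may force $u=U$. In \cite{CV} this phenomenon is extended to affine singular sets, the admissible bounded measures are characterized when $\beta<p-1$, and sufficient conditions are proposed for a couple to be a rough trace. For $\beta=0$, $p\le2$ and $p<p^*_0$, Hughes \cite{Hu} gave nearly matching dimensional conditions for $(\CS,0)$ to be a rough trace.

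The tail of the kernel prevents the use of cut-off functions when $p\le2+\beta$. We replace them by the following cone. Let $k$ be the smallest integer larger than $\frac{1+\beta}p$. For $0\le\phi\in L^1(\R^N)$, $\phi\ne0$, and $w(t)=P_t\phi$, put
\begin{equation}\label{energy}
\CE(\phi)=\sum_{j=1}^k\int_0^1\!\!\int\Bigl|\frac{t^j\prt_t^jw}w\Bigr|^{kr/j}w\,\frac{dxdt}{t^{1+\alpha}},
\end{equation}
and let $\CE(0)=0$. If $\beta=0$, this is simply $\int_0^1\!\int|\prt_tw|^rw^{1-r}$. The functional $\CE$ is convex, positively homogeneous, and lower semicontinuous in $L^1$. We define
$$\CC=\{\phi\in L^1(\R^N)\cap L^\infty(\R^N):\ \phi\ge0,\ \CE(\phi)<\infty\},$$
a convex cone which contains $\Phi$. For elements of $\CC$ we write $\phi_n\rightharpoonup\phi$ if $\phi_n\to\phi$ in $L^1$ and $\sup_n\CE(\phi_n)<\infty$. A \emph{trace functional} is an additive, positively homogeneous map $\Lambda:\CC\to[0,\infty]$, with $\Lambda(0)=0$, such that
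$$\phi_n\rightharpoonup\phi\ \Longrightarrow\ \Lambda(\phi)\le\liminf\Lambda(\phi_n).$$
Our main result holds in the whole range of the parameters.

\begin{thm}\label{B}
For every solution $u$ of \eqref{eq} and every $\phi\in\CC$, the limit
$$\Lambda_u(\phi)=\lim_{t\to0}\int u(t,x)\phi(x)\,dx$$
exists in $[0,\infty]$. The map $u\mapsto\Lambda_u$ is a bijection from the set of solutions onto the set of trace functionals. Moreover $u\le v$ if and only if $\Lambda_u\le\Lambda_v$.
\end{thm}

We call $\Lambda_u$ the \emph{complete trace}. It has a concrete description. Let $\Me$ be the set of bounded nonnegative measures $\mu$ with $\int_0^1\!\int t^\beta(P_t\mu)^p<\infty$. We call a Borel measure \emph{diffuse} if it is a countable sum of elements of $\Me$. Examples are the Radon measures which vanish on sets of zero capacity, and $V\,dx$ for any measurable $V:\R^N\to[0,\infty]$. We put $\phi^*=\liminf_{t\to0}P_t\phi$. For diffuse $\nu$ we shall see that $\phi\mapsto\int\phi^*d\nu$ is the complete trace of a $\sigma$-moderate solution, denoted by $u_\nu$.

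\begin{thm}\label{C}
Let $u$ be a solution of \eqref{eq} and $V_u(x)=\int_0^1t^\beta u^p(t,x)\,dt$. There is a diffuse measure $\bar\nu$ such that, for all $\phi\in\CC$,
\begin{equation}\label{repr}
\Lambda_u(\phi)=\begin{cases}\int\phi^*d\bar\nu<\infty&\text{if }\int\phi V_u\,dx<\infty,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
Furthermore $u=\lim_{\eps\downarrow0}u_{\bar\nu+\eps V_u}$.
\end{thm}

In the last part we return to the rough trace. For compact $K$, let $\CU(K)$ be the set of solutions such that $u(t)\to0$ in $L^1_{loc}(\R^N\setminus K)$. We say that $K$ is \emph{removable} if $\CU(K)=\{0\}$. We say that $K$ is \emph{negligible} if there are $\phi_n\rightharpoonup\Phi$ such that each function $W*\phi_n$ is bounded on $K$. A countable union of negligible compact sets is \emph{$\sigma$-negligible}.

\begin{thm}\label{D}
A compact set is removable if and only if it is $\sigma$-negligible.
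\end{thm}

\begin{thm}\label{E}
Let $\CS\ne\R^N$ be closed, and let $\nu$ be a nonnegative Radon measure on $\R^N\setminus\CS$. Equation \eqref{eq} has a solution with $Tr(u)=(\CS,\nu)$ if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] $\nu$ vanishes on Borel sets of zero capacity;
\item[(b)] some $\phi\in\CC\setminus\{0\}$ satisfies $\int\phi^*d\nu<\infty$ and, in the case $p<p^*_\beta$, also $\phi^*=0$ on $\CS$;
\item[(c)] if $B$ is an open ball centred on $\CS$ and $\nu(B\setminus\CS)<\infty$, then $\CS\cap\overline B$ is not $\sigma$-negligible.
\end{itemize}
\end{thm}

The excluded set $\CS=\R^N$ is the singular set of $U$. A compact set of positive capacity carries a nonzero element of $\Me$, so it is not removable. Hence (a) and (c) are automatic if $p<p^*_\beta$, and (c) is automatic if $\CS=\overline{{\rm int}\,\CS}$. With $\CS=\emptyset$ and $\phi=\Phi$, Theorem~\ref{E} removes the restriction $\beta<p-1$ from \cite[Th.~H]{CV}. The exponent $2+\beta$ plays the following role.

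\begin{cor}\label{F}
(i) If $p>2+\beta$, then (b) follows from (a).

(ii) If $p\le2+\beta$, every $\phi\in\CC\setminus\{0\}$ is positive a.e. If $p<2+\beta$ and $\nu=g\,dx$ satisfies (b), then $\int g^{1-1/\alpha}\Phi\,dx<\infty$.

(iii) If $p^*_\beta\le p\le2+\beta$, there is a compact set of zero capacity which is not removable, and there is a solution which is not of the form $u_\nu$.
\end{cor}

By (iii), the weight cannot be omitted from Theorem~\ref{C}, and the removability conjecture of \cite[Sect.~4.1]{CV} fails in that range. We do not examine that conjecture for $p>2+\beta$. By (ii), the existence statements \cite[Th.~I, J]{CV} need a restriction when $p\le2+\beta$; for $\beta=0$ this already follows from \cite{Hu}. We do not use those statements.

The proof of Theorem~\ref{B} rests on a variational formula. It belongs to the duality method of Baras and Pierre \cite{BP}, and is related to Schied's control representation \cite{Sc}. The main new step is to identify $\CC$ as the exact set of initial values of the dual variables. Limits against test functions of Besov type were used for $s=1$ in \cite{GV}. The view of possibly infinite measures as lower semicontinuous functionals comes from Dal Maso \cite{DM}.

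\section{Initial trace with general absorption}

\noindent{\bf Proof of Theorem \ref{A}.} Let $0\le\chi\in C_c^\infty(\R^N)$, so that $|L\chi|\le C\Phi$. If $\|u\|_*<\infty$, integration of the equation gives, in $[0,\infty]$,
\begin{equation}\label{rough}
\lim_{\tau\to0}\int u(\tau)\chi=\int u(t)\chi+\int_0^t\!\!\int\bigl(uL\chi+f(\tau,x,u)\chi\bigr).
\end{equation}
This proves the assertions in that case.

Suppose that $\|u\|_*=\infty$. Fix $M,R>0$ and $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{R/2}$. The function
$$y(t)=\min_{|x|\le R}\bigl(u(t,x)+M(1-\chi(x))\bigr)$$
is nonnegative and locally Lipschitz. If $y(t)<M$, then $g=u(t)+M(1-\chi)-y(t)$ satisfies $g\ge(u(t)-M)_+$ in $\R^N$ and vanishes at a minimum point $x$. Hence $-Lg(x)\ge c\int(u(t)-M)\Phi$. For a.e.\ such $t<1$ we obtain
$$y'(t)=\prt_tu(t,x)\ge c\int u(t)\Phi-CM-f_{R,M}(t).$$
Since $\|u\|_*=\infty$, the inequality $y<M$ cannot hold on a whole interval $(0,t]$. Integrating from the last time at which $y\ge M$, we get $y(t)\ge M-\int_0^t(CM+f_{R,M})$. As $M$ and $R$ are arbitrary, $u(t)\to\infty$ locally uniformly. Thus $\R^N=\CS_u\subset\tilde\CS_u$. \qed

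\section{The cone of test functions}

From now on solutions are solutions of \eqref{eq}.

\subsection{Preliminaries}

For $j\ge0$ and $i=0,1$ we have
\begin{equation}\label{ker}
H(t,x)\asymp\frac t{(t^{1/2s}+|x|)^{N+2s}},\qquad|\prt_t^j\nabla^iH(t,x)|\le\frac{C_jH(t,x)}{t^j(t^{1/2s}+|x|)^i}.
\end{equation}
The first estimate is classical \cite{BG}. The second follows from it by scaling and the identity $\nabla H_N=-2\pi xH_{N+2}$ between the radial kernels in dimensions $N$ and $N+2$. In particular $H(t',x')\asymp H(t,x)$ if $t'\asymp t$ and $|x-x'|\le Ct^{1/2s}$. We shall use this constantly. It gives
\begin{equation}\label{wolff}
\|P_t\mu\|_p\asymp t^{-N/2s}\|\mu(B_{t^{1/2s}}(\cdot))\|_p .
\end{equation}
By Wolff's inequality \cite[Sect.~3.6 and 4.5]{AH}, $\Me$ therefore consists of the bounded nonnegative measures whose Bessel potential of order $2s(1+\beta)/p$ lies in $L^p$. A Radon measure on an open set is a countable sum of such measures if and only if it vanishes on Borel sets of zero capacity (\cite{FP}; see also \cite[Sect.~4.1]{CV}). Points have zero capacity if and only if $p\ge p_\beta^*$.

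We also use the standard theory for bounded data. For $\tau>0$ and $0\le g\in L^\infty$ there is a unique bounded solution $\mathbb U_\tau[g]$ on $t>\tau$ with datum $g$ at time $\tau$. It satisfies Duhamel's formula. It is monotone and subadditive in $g$, and it lies below the solution of the ODE which is infinite at time $\tau$. By interior regularity the set of solutions is compact for locally uniform convergence. Likewise, for any family $(g_\tau)$, the functions $\mathbb U_\tau[g_\tau]$ converge to a solution along a sequence $\tau\to0$. We call such a limit a solution \emph{generated by} $(g_\tau)$. When several families occur together, we use a common sequence.

Since $t^\beta u^{p-1}\le\alpha/t$, every solution satisfies $u(t)\asymp P_{t/2}u(t/2)$, as observed in \cite[Sect.~3.1]{CV}. Hence
\begin{equation}\label{harn}
P_tu(t)\le Cu(t).
\end{equation}

\subsection{The backward equation}

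Let $q$ be a real measurable function, bounded on $[\eps,T]\times\R^N$ for each $\eps>0$, and let $0\le\xi\in L^1$. The equation
$$\psi(t)=P_{T-t}\xi-\int_t^TP_{\tau-t}(q\psi)(\tau)\,d\tau,\qquad\text{that is,}\quad\prt_t\psi-L\psi=q\psi,\quad\psi(T)=\xi,$$
has a unique solution in $C((0,T];L^1)$. It is nonnegative and linear in $\xi$. We call $(\psi,q)$ a \emph{pair} on $(0,T]$ if its action
$$A(t)=\int_0^t\!\!\int\tau^{r-1-\alpha}|q|^r\psi\,dxd\tau$$
is finite for $t=T$. For any solution $u$, whether the action is finite or not,
\begin{equation}\label{dual}
\int u(T)\psi(T)-\int u(t)\psi(t)=\int_t^T\!\!\int(qu-\tau^\beta u^p)\psi\le\kappa\int_t^T\!\!\int\tau^{r-1-\alpha}|q|^r\psi,
\end{equation}
where $\kappa=(p-1)p^{-r}$. The inequality is Young's, since $r-1-\alpha=-\beta/(p-1)$. Equality holds for $q=p\tau^\beta u^{p-1}$.

\begin{lemma}\label{init}
Let $(\psi,q)$ be a pair and $h(t)=P_t\psi(t)$. As $t\to0$, $\psi(t)$ and $h(t)$ converge in $L^1$ to a function $\phi=:\psi(0)$, and
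\begin{equation}\label{hell}
\bigl\|(P_{\sigma-t}\psi(\sigma))^{1/r}-\psi(t)^{1/r}\bigr\|_r^r\le C\sigma^\alpha A(\sigma),\qquad0\le t<\sigma\le T.
\end{equation}
For every solution $u$, the integrals $\int u(t)\psi(t)$, $\int u(t)h(t)$ and $\int u(t)\phi$ have a common limit $\Lambda_u(\phi)\in[0,\infty]$, and
\begin{equation}\label{ineq}
\int u(t)\psi(t)\le\Lambda_u(\phi)+\kappa A(t),\qquad 0<t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\ge0$ and put $y(\tau)=P_{\tau-t}\psi(\tau)$ for $\tau>t$. Then $\prt_\tau y=P_{\tau-t}(q\psi)$, and H\"older's inequality gives
\begin{equation}\label{root}
|\prt_\tau y^{1/r}|\le\bigl(P_{\tau-t}(|q|^r\psi)\bigr)^{1/r}.
\end{equation}
The $L^r$ norm of the right-hand side is $(\int|q|^r\psi)^{1/r}$. Also, for any function $e\ge0$,
\begin{equation}\label{hold}
\Bigl(\int_0^\sigma e\,d\tau\Bigr)^r\le C\sigma^\alpha\int_0^\sigma\tau^{r-1-\alpha}e^r\,d\tau.
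\end{equation}
Taking $t=0$, we see that $h^{1/r}$ has a limit $\phi^{1/r}$ in $L^r$. Estimate \eqref{hell} follows for every $t\ge0$.

Let $M\ge2$ and $\sigma=Mt$. By \eqref{ker}, $H(\sigma-t,\cdot)/H(\sigma,\cdot)=1+O(1/M)$. Applying \eqref{hell} at the times $t$ and $0$, we obtain
$$|\psi(t)^{1/r}-\phi^{1/r}|+|h(t)^{1/r}-\phi^{1/r}|\le\frac CM\phi^{1/r}+R_{M,t},\qquad\|R_{M,t}\|_r^r=o(t^\alpha)\ \text{ as }t\to0.$$
Since $M$ is arbitrary, $\psi(t)\to\phi$ in $L^1$. Since $u(t)\le Ct^{-\alpha}$, Minkowski's inequality in $L^r(u(t)dx)$ shows that the three integrals have the same upper and lower limits. Finally, $\int u(t)\psi(t)-\kappa A(t)$ is nonincreasing by \eqref{dual}. This gives the existence of the limit and \eqref{ineq}.
\end{proof}

A pair is a \emph{test pair} if $\psi(0)$ is bounded. The next two lemmas show that the initial values of test pairs form exactly the cone $\CC$.

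\begin{lemma}\label{trace}
Let $(\psi,q)$ be a pair on $(0,T]$ with $T\le1$. Put $\phi=\psi(0)$ and $w(t)=P_t\phi$. Then
$$\CE(\phi)\le C\bigl(A(T)+T^{-\alpha}\|\phi\|_1\bigr).$$
Moreover there are a constant $C_1\ge1$ and a function $Z\ge0$ on $(0,T)\times\R^N$ such that
\begin{equation}\label{Z}
w\le C_1(\phi+Z),\qquad\phi\le C_1(w+Z),\qquad\int_0^T\!\!\int t^{-1-\alpha}Z\le CA(T).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\phi\neq0$. Put $\zeta=\phi^{1/r}$ and
$$G(t)=P_t(|q|\psi),\quad e(t)=\bigl(P_t(|q|^r\psi)\bigr)^{1/r},\quad E(t)=\int_0^te\,d\tau,\quad F(t)=\bigl(P_t(E(t)^r)\bigr)^{1/r}.$$
Let $Z=E^r+F^r$. Since $\int_0^T\!\int t^{r-1-\alpha}e^r=A(T)$, Hardy's inequality gives the integral bound in \eqref{Z}. By \eqref{root}, $|h^{1/r}-\zeta|\le E$. Minkowski's inequality then gives $|(P_th(t))^{1/r}-w^{1/r}|\le F$. As $P_th(t)=P_{2t}\psi(t)\asymp h(t)$, the two pointwise bounds follow.

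Let $a_j=|t^j\prt_t^jw|/w$, which is bounded by \eqref{ker}. The region $t>T$ contributes at most $CT^{-\alpha}\|\phi\|_1$ to $\CE(\phi)$. Where $t<T$ and $Z>\phi/(2C_1)$ we have $w\le CZ$, so that region contributes at most $CA(T)$.

In the remaining region, $w\asymp\phi$ and $E,F\le\zeta$. In particular
$$t\le\sigma=\sigma(x):=\sup\{\tau\le T:\ E(\tau,x)\le\zeta(x)\}.$$
Note that $q\psi\in L^1((0,T)\times\R^N)$ by H\"older's inequality. For every fixed $\sigma$ we have $w(t)=P_th(\sigma)-\int_0^\sigma P_{t+\tau}(q\psi)(\tau)\,d\tau$. Differentiating and using \eqref{ker}, we get
$$|t^j\prt_t^jw|\le C\Bigl[\Bigl(\frac t\sigma\Bigr)^jh(\sigma)+\int_t^\sigma\Bigl(\frac t\tau\Bigr)^jG(\tau)\,d\tau+P_t\int_0^tG(\tau)\,d\tau\Bigr].$$
We have $G\le e\,h^{1/p}\le e(\zeta+E)^{r-1}$. By H\"older's inequality the last term is thus at most $F(w^{1/r}+F)^{r-1}$. Consequently, in the region considered,
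$$a_j\le C\Bigl[\Bigl(\frac t\sigma\Bigr)^j+\int_t^\sigma\Bigl(\frac t\tau\Bigr)^j\frac e\zeta\,d\tau+\frac F\zeta\Bigr].$$
The measure $\zeta^{-1}e\,d\tau$ has mass at most $1$ on $(0,\sigma)$, and $F/\zeta\le1$. Jensen's inequality with exponent $k/j$ therefore gives
$$a_j^{kr/j}w\le C\Bigl[\Bigl(\frac t\sigma\Bigr)^{kr}\phi+\Bigl(\int_t^T\Bigl(\frac t\tau\Bigr)^ke\,d\tau\Bigr)^r+F^r\Bigr].$$
We integrate against $t^{-1-\alpha}dtdx$ and use $kr>\alpha$. The last two terms give at most $CA(T)$, by Hardy's inequalities. The first, integrated over $t\le\sigma$, gives $C\int\phi\,\sigma^{-\alpha}dx$. Where $\sigma<T$ we have $\phi=E(\sigma)^r$. By \eqref{hold}, this integral is at most $C(A(T)+T^{-\alpha}\|\phi\|_1)$.
\end{proof}

\begin{lemma}\label{ext}
Let $\phi\in\CC$, $w(t)=P_t\phi$ and $\psi_0=\sum_{j=0}^{k-1}\frac{(-2t)^j}{j!}\prt_t^jw$. There is a test pair on $(0,1]$, which we call the \emph{extension} of $\phi$, such that
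$$\psi(0)=\phi,\quad A(1)\le C\CE(\phi),\quad \tfrac14w\le\psi\le Cw,\quad\psi\ge\psi_0,\quad\|\psi(t)-\psi_0(t)\|_1=o(t^\alpha).$$
\end{lemma}

\begin{proof}
Assume $\phi\ne0$. We have $|\psi_0|\le Cw$, and $\psi_0(t)\to\phi$ in $L^1$. Since $-Lw=\prt_tw$, a telescoping sum gives
\begin{equation}\label{tele}
(\prt_t-L)\psi_0=\frac{2(-2t)^{k-1}}{(k-1)!}\prt_t^kw.
\end{equation}
If $k=1$ we may take $\psi=w$. In general we must restore positivity.

Let $b=w\one_{\{\psi_0<w/2\}}$. Where $b\ne0$, one of the ratios $|t^j\prt_t^jw|/w$ with $1\le j<k$ is bounded below. Hence $\int_0^1\!\int t^{-1-\alpha}b\le C\CE(\phi)$. Put
$$Y(t)=\int_{t/2}^tb(\tau)\frac{d\tau}\tau,\qquad\psi_1(t)=P_tY(t).$$
Then $0\le\psi_1\le Cw$ and $\|\psi_1(t)\|_1=o(t^\alpha)$.

By \eqref{ker}, the derivatives $t\prt_t$ and $t^{1/2s}\nabla$ of both $\psi_0/w$ and $\log w$ are bounded. So if $\psi_0<w/4$ at $(t,x)$, then $b\ge w(t,x)/2$ on $[(1-c)t,t]\times B_{ct^{1/2s}}(x)$, and $\psi_1(t,x)\ge c'w(t,x)$. Therefore $\psi=\psi_0+M\psi_1\ge w/4$ for a large constant $M$.

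The function
$$X=t(\prt_t-L)\psi_1=2t(\prt_tP_t)Y(t)+P_t\bigl(b(t)-b(t/2)\bigr)$$
satisfies $|X|\le Cw$ and $\int_0^1\!\int t^{-1-\alpha}|X|\le C\CE(\phi)$. In particular $|X|^rw^{1-r}\le C|X|$. With \eqref{tele}, this shows that $q=(\prt_t\psi-L\psi)/\psi$ satisfies $|q|\le C/t$ and $A(1)\le C\CE(\phi)$.
\end{proof}

\section{Classification of the solutions}

\subsection{Proof of Theorem \ref{B}}

Lemmas \ref{init} and \ref{ext} show that $\Lambda_u$ is defined on $\CC$. It is clearly additive and homogeneous.

\begin{lemma}\label{fin}
Let $(\psi,q)$ be the extension of $\phi\in\CC$. Then
$$\Lambda_u(\phi)<\infty\iff\int_0^1\!\!\int(|q|u+t^\beta u^p)\psi<\infty\iff\int\phi V_u<\infty.$$
\end{lemma}

\begin{proof}
We have $|q|u\le\frac12t^\beta u^p+Ct^{r-1-\alpha}|q|^r$. By the identity in \eqref{dual}, each of the first two conditions is thus equivalent to $\int_0^1\!\int t^\beta u^p\psi<\infty$. Since $\psi\asymp w$ and $t^\beta u^p\le Ct^{-1-\alpha}$, \eqref{Z} allows us to replace $\psi$ by $\phi$ in this last condition.
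\end{proof}

\noindent{\it Step 1: comparison.} For $T>0$ and $0\le\xi\in L^1$ we claim that
\begin{equation}\label{var}
\int u(T)\xi=\min\bigl\{\Lambda_u(\psi(0))+\kappa A(T):\ (\psi,q)\text{ is a test pair},\ \psi(T)=\xi\bigr\}.
\end{equation}
One inequality is \eqref{ineq}. For $q=pt^\beta u^{p-1}$ equality holds in \eqref{dual}, so the action is finite. Also $\psi(0)\le P_T\xi$ is bounded, because $q\ge0$. This test pair achieves equality in \eqref{var}. Thus $\Lambda_u\le\Lambda_v$ implies $u\le v$. The converse is obvious.

\smallskip
\noindent{\it Step 2: lower semicontinuity.} Let $\lambda>1$, and let $v$ be generated by $(\lambda u(\tau))$. Since $\lambda u$ is a supersolution, $v^\tau=\mathbb U_\tau[\lambda u(\tau)]$ lies between $u$ and $\lambda u$.

We claim that $\Lambda_v=\lambda\Lambda_u$. This is clear where $\Lambda_u(\phi)=\infty$. Otherwise, \eqref{dual} applied to the extension of $\phi$ gives
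$$\Bigl|\int v^\tau(t)\psi(t)-\lambda\int u(\tau)\psi(\tau)\Bigr|\le\lambda^p\int_0^t\!\!\int(|q|u+\sigma^\beta u^p)\psi\,dxd\sigma.$$
We let $\tau\to0$ and then $t\to0$. The claim follows from Lemma~\ref{fin}.

Now let $\phi_n\rightharpoonup\phi$. Let $\psi_{0,n}$ and $\psi_0$ be associated with $\phi_n$ and $\phi$ by Lemma~\ref{ext}. By \eqref{ineq},
$$\int v(t)\psi_{0,n}(t)\le\lambda\Lambda_u(\phi_n)+C,$$
where $C$ does not depend on $n$, $t$ or $\lambda$. For fixed $t$, $\psi_{0,n}(t)\to\psi_0(t)$ in $L^1$. As $t\to0$, $\int v(t)\psi_0(t)\to\Lambda_v(\phi)$, because $\|\psi(t)-\psi_0(t)\|_1=o(t^\alpha)$. Hence $\lambda\Lambda_u(\phi)\le\lambda\liminf\Lambda_u(\phi_n)+C$. Dividing by $\lambda$ and letting $\lambda\to\infty$, we conclude that $\Lambda_u$ is a trace functional.

\smallskip
\noindent{\it Step 3: construction of a solution.} Let $\Lambda$ be a trace functional. In view of Lemma~\ref{trace} we may define
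$$J_T(\xi)=\inf\bigl\{\Lambda(\psi(0))+\kappa A(T):\ (\psi,q)\text{ is a test pair},\ \psi(T)=\xi\bigr\}.$$
The choice $q=p\alpha/t$, $\psi=(t/T)^{p\alpha}P_{T-t}\xi$ gives $0\le J_T(\xi)\le U(T)\|\xi\|_1$.

The functional $J_T$ is homogeneous. It is subadditive: two test pairs give the test pair
$$\Bigl(\psi_1+\psi_2,\ \frac{q_1\psi_1+q_2\psi_2}{\psi_1+\psi_2}\Bigr),$$
whose action is at most the sum of the two actions, by convexity. It is also superadditive. Indeed, given a test pair with $\psi(T)=\xi_1+\xi_2$, we solve the backward equation with the same $q$ and the data $\xi_1$ and $\xi_2$. Both the initial values and the actions add up. Therefore $J_T(\xi)=\int u(T)\xi$ for a function $u(T)$ with $0\le u(T)\le U(T)$.

Test pairs can be cut and glued at a time $t\in(0,T)$. Hence
$$\int u(T)\xi=\inf_q\Bigl\{\int u(t)\psi(t)+\kappa\int_t^T\!\!\int\tau^{r-1-\alpha}|q|^r\psi\Bigr\},$$
where $q$ is bounded on $[t,T]\times\R^N$ and $\psi(T)=\xi$. By \eqref{dual} and its equality case, the right-hand side equals $\int\mathbb U_t[u(t)](T)\,\xi$. So $u$ is a solution.

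\smallskip
\noindent{\it Step 4: its complete trace is $\Lambda$.} Let $(\psi,q)$ be the extension of $\phi\in\CC$. We have $J_t(\psi(t))\le\Lambda(\phi)+\kappa A(t)$, and so $\Lambda_u(\phi)\le\Lambda(\phi)$.

Conversely, suppose that $\Lambda_u(\phi)<\infty$. Choose a test pair on $(0,t]$, with terminal value $\psi(t)$, whose initial value $\phi_t$ and action $A_t$ satisfy
$$\Lambda(\phi_t)+\kappa A_t\le J_t(\psi(t))+t=\Lambda_u(\phi)+o(1).$$
Glue it to $(\psi,q)$ on $[t,1]$. The resulting actions are bounded, so $\CE(\phi_t)$ is bounded by Lemma~\ref{trace}, once we know that $\|\phi_t\|_1$ is bounded. Now \eqref{hell} gives $\|\phi_t^{1/r}-(P_t\psi(t))^{1/r}\|_r^r\le Ct^\alpha$, so $\phi_t\to\phi$ in $L^1$. Thus $\phi_t\rightharpoonup\phi$, and $\Lambda(\phi)\le\liminf\Lambda(\phi_t)\le\Lambda_u(\phi)$. \qed

\subsection{Solutions with diffuse measures as data}

\begin{lemma}\label{prec}
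Let $(\psi,q)$ be the extension of $\phi\in\CC$, and let $\mu\in\Me$. Then $P_t\phi$ and $h(t)=P_t\psi(t)$ both converge $\mu$-a.e.\ to $\phi^*$. If $p<p^*_\beta$, then $\phi^*$ is continuous.
\end{lemma}

\begin{proof}
We use the notation of the proof of Lemma~\ref{trace}. Since $\psi$ is bounded, H\"older's inequality gives
\begin{equation}\label{Gmu}
\int\!\!\int_0^tG\,d\tau d\mu=\int_0^t\!\!\int|q|\psi\,P_\tau\mu\le C\Bigl(\int_0^t\!\!\int\tau^\beta(P_\tau\mu)^p\Bigr)^{1/p}<\infty.
\end{equation}
The function $R(t)=P_t\int_0^tG\,d\tau$ satisfies $R(t)\le CP_tE(t)$. Hence
$$\int\!\!\int_0^1R\,\frac{dt}t\,d\mu\le C\Bigl(\int_0^1\!\!\int t^\beta(P_t\mu)^p\Bigr)^{1/p}\Bigl(\int_0^1\!\!\int t^{-1-\alpha}E^r\Bigr)^{1/r}<\infty.$$
Since $R(t)\le CR(t')$ for $t\le t'\le2t$, it follows that $R(t)\to0$ $\mu$-a.e. Now
$$P_t\phi=P_th(1)-\int_t^1P_{t+\tau}(q\psi)\,d\tau+O(R(t)),\qquad h(t)=h(1)-\int_t^1P_\tau(q\psi)\,d\tau.$$
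Both integrands are bounded by $CG(\tau)$. By dominated convergence the two expressions have the same limit $\mu$-a.e.

If $p<p^*_\beta$, then \eqref{Gmu} with $\mu=\delta_x$ shows that the continuous functions $h(t)$ converge uniformly.
\end{proof}

For $\mu\in\Me$, let $u_\mu$ be generated by $(P_\tau\mu)$. Then $u_\mu(t)\le P_t\mu$, and Duhamel's formula gives $\|P_t\mu-u_\mu(t)\|_1\to0$. By Lemma~\ref{prec}, $\Lambda_{u_\mu}(\phi)=\int\phi^*d\mu$.

An increasing limit of trace functionals is a trace functional. So for each diffuse $\nu$, Theorem~\ref{B} provides a solution $u_\nu$ with complete trace $\int\phi^*d\nu$. An order isomorphism preserves suprema, hence $u_{\nu_n}\uparrow u_\nu$ whenever $\nu_n\uparrow\nu$. The inequality $u_{\nu+\nu'}\le u_\nu+u_{\nu'}$ holds in $\Me$ by construction, and therefore for all diffuse measures.

\subsection{Proof of Theorem \ref{C}}

Let $\mathcal I=\{\phi\in\CC:\Lambda_u(\phi)<\infty\}$ and $\mathcal D=\{\mu\in\Me:u_\mu\le u\}$. The main point is to prove that
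\begin{equation}\label{supD}
\Lambda_u(\phi)=\sup_{\mu\in\mathcal D}\int\phi^*d\mu\qquad\text{for all }\phi\in\mathcal I.
\end{equation}
Fix $\phi\in\mathcal I\setminus\{0\}$, with extension $(\psi,q)$, so that $h\asymp\psi\asymp w$. Put
$$Q=|q|+t^\beta u^{p-1},\qquad\Gamma(t)=P_t(Q\psi),\qquad\omega(T)=\int_0^T\!\!\int Qu\psi.$$
By Lemma~\ref{fin}, $\omega(T)\to0$ as $T\to0$. For $\eta\le\frac12$, to be fixed below, and $0<\tau<\sigma\le1$, define
$$X_{\tau,\sigma}=\Bigl\{x:\int_\tau^\sigma\Gamma(t,x)\,dt\le\eta h(\tau,x)\Bigr\},\qquad\mu_{\tau,\sigma}=u(\tau)\one_{X_{\tau,\sigma}}dx.$$
Since $|\prt_th|\le\Gamma$, we have
\begin{equation}\label{osc}
\tfrac12h(\tau)\le h(t)\le\tfrac32h(\tau)\quad\text{on }X_{\tau,\sigma},\qquad\tau\le t\le\sigma.
\end{equation}

\noindent{\it Step 1: $P_\sigma\mu_{\tau,\sigma}\le Cu(\sigma)$.} Let $B$ be a ball of radius $\sigma^{1/2s}$. Let $\theta$ solve the backward equation with coefficient $Q$ and $\theta(\sigma)=\psi(\sigma)\one_B$. As $Q\ge q$, we have $0\le\theta\le\psi$. On $B\cap X_{\tau,\sigma}$,
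$$P_\tau\theta(\tau)=P_\sigma\theta(\sigma)-\int_\tau^\sigma P_t(Q\theta)\,dt\ge(c-2\eta)h(\sigma),$$
where $c\in(0,1)$ does not depend on $\eta$. We fix $\eta=c/4$. By \eqref{harn}, the identity in \eqref{dual}, and $Qu\ge t^\beta u^p$,
$$\int u(\tau)P_\tau\theta(\tau)\le C\int u(\tau)\theta(\tau)\le C\int_Bu(\sigma)\psi(\sigma).$$
On $B$ the functions $h(\sigma)$ and $\psi(\sigma)$ are comparable to the same constant. Hence $\mu_{\tau,\sigma}(B)\le C\int_Bu(\sigma)$. Summing over a covering of $\R^N$ with bounded overlap, we obtain $P_\sigma\mu_{\tau,\sigma}\le CP_\sigma u(\sigma)\le Cu(\sigma)$.

\smallskip
\noindent{\it Step 2: little mass is lost.} If $x\notin X_{\tau,T}$, then $\eta h(\tau,x)=\int_\tau^T\one_{X_{\tau,\sigma}}(x)\Gamma(\sigma,x)\,d\sigma$. By Step 1,
\begin{equation}\label{lost}
\eta\int_{\R^N\setminus X_{\tau,T}}u(\tau)h(\tau)\le\int_\tau^T\!\!\int Q\psi\,P_\sigma\mu_{\tau,\sigma}\,dxd\sigma\le C\omega(T).
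\end{equation}

\noindent{\it Step 3: passage to the limit.} Fix $T$. We have $\mu_{\tau,T}\le\mu_{\tau,\sigma}$ for $\sigma\le T$, and the measures $\mu_{\tau,T}$ are uniformly bounded on balls of radius $T^{1/2s}$. Along a sequence $\tau\to0$ they converge vaguely to a measure $\mu$. For each $\sigma\le T$, the functions $P_\sigma\mu_{\tau,T}$ converge pointwise and boundedly to $P_\sigma\mu\le Cu(\sigma)$.

By \eqref{osc}, $h(\sigma)\ge h(T)/3$ on ${\rm supp}\,\mu$ for all $\sigma\le T$. Let $\mu^R=\one_{B_R}\mu$. Then $\psi(\sigma,\cdot)\ge c_R>0$ within distance $\sigma^{1/2s}$ of ${\rm supp}\,\mu^R$. By \eqref{wolff}, $\|P_\sigma\mu^R\|_p^p\le C_R\int u^p(\sigma)\psi(\sigma)$. Lemma~\ref{fin} now shows that $\mu^R\in\Me$.

Take any $\tilde\phi\in\mathcal I$, with corresponding $\tilde h$ and $\tilde\omega$. By Step 1 and Lemma~\ref{prec},
$$\int|\tilde h(\tau)-\tilde h(\sigma)|\,d\mu_{\tau,T}+\int|\tilde\phi^*-\tilde h(\sigma)|\,d\mu\le C\tilde\omega(\sigma),\qquad\tau<\sigma\le T.$$
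For fixed $\sigma$ we have $\int\tilde h(\sigma)\,d\mu_{\tau,T}\to\int\tilde h(\sigma)\,d\mu$. It follows that $\int\tilde h(\tau)\,d\mu_{\tau,T}\to\int\tilde\phi^*d\mu$.

This has two consequences. First, $\int\tilde\phi^*d\mu\le\Lambda_u(\tilde\phi)$ by Lemma~\ref{init}, so $\mu^R\in\mathcal D$ by Theorem~\ref{B}. Second, $\int\phi^*d\mu\ge\Lambda_u(\phi)-C\omega(T)$ by \eqref{lost}. Letting $R\to\infty$ and $T\to0$, we obtain \eqref{supD}.

\smallskip
\noindent{\it Step 4: conclusion.} The family $\mathcal D$ is directed upwards. Indeed, let $\mu_1,\mu_2\in\mathcal D$, $\mu=\mu_1\vee\mu_2$ and $g_t=\min(u(t),P_t\mu)$. Since $g_t\ge u_{\mu_i}(t)$, every weak cluster point of $g_t\,dx$ dominates $\mu$. Hence $\|P_t\mu-g_t\|_1\to0$, which implies $\Lambda_{u_\mu}\le\Lambda_u$.

By Lindel\"of's theorem there is thus an increasing sequence $\mu_n\in\mathcal D$ with $u_{\mu_n}\uparrow\sup_{\mathcal D}u_\mu$. Its limit $\bar\nu$ is diffuse, and $u_\mu\le u_{\bar\nu}\le u$ for all $\mu\in\mathcal D$. Now \eqref{repr} follows from \eqref{supD} and Lemma~\ref{fin}. By \eqref{repr}, the complete traces of $u_{\bar\nu+\eps V_u}$ decrease to $\Lambda_u$ as $\eps\downarrow0$. By Theorem~\ref{B}, the limit $v$ of these solutions satisfies $v\ge u$ and $\Lambda_v\le\Lambda_u$. Hence $v=u$. \qed

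\section{Solutions with a prescribed rough trace}

\subsection{Local estimates}

\begin{lemma}\label{dich}
(i) If $u\ne U$, then $\|u\|_*<\infty$.

(ii) If $\nu$ is diffuse and $\|u_\nu\|_*<\infty$, then $\int u_\nu(t)\chi\to\int\chi\,d\nu$ for all $0\le\chi\in C_c^\infty(\R^N)$.

(iii) The measure $\nu_u$ is the restriction to $\CR_u$ of the measure $\bar\nu$ of Theorem~\ref{C}. In particular it is diffuse, and $u_{\nu_u}\le u$.
\end{lemma}

\begin{proof}
Since $\Lambda_U=\infty$ on $\CC\setminus\{0\}$, Theorem~\ref{B} shows that
\begin{equation}\label{flat}
u\ne U\iff\Lambda_u(\phi)<\infty\ \text{ for some }\phi\in\CC\setminus\{0\}.
\end{equation}
The extension of such a $\phi$ satisfies $\psi\ge ct\Phi$. By Lemma~\ref{fin}, $\int_0^1\!\int t^{1+\beta}u^p\Phi<\infty$. Since $|L\Phi|\le C\Phi$,
$$\frac d{dt}\Bigl(t\int u\Phi\Bigr)\ge(1-Ct)\int u\Phi-\int t^{1+\beta}u^p\Phi.$$
Integration near $t=0$ gives (i).

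Assertion (ii) holds in $\Me$, and \eqref{rough} passes to increasing limits.

For (iii) we may assume $u\ne U$. Then $u_{\bar\nu+\eps V_u}\ne U$ by \eqref{repr} and \eqref{flat}, and $u_{\bar\nu}\le u\le u_{\bar\nu+\eps V_u}$. By \eqref{rough}, $V_u\in L^1_{loc}(\CR_u)$. We apply (ii) and let $\eps\to0$.
\end{proof}

We shall use the following observation several times.
\begin{itemize}
\item[($*$)] Let $v_n$ be solutions for $t>\tau_n$, with $0\le\tau_n\to0$, whose initial data tend to $0$ in $L^1_{loc}(O)$, where $O$ is open. If $v_n\le\bar v$ with $\|\bar v\|_*<\infty$, then every limit $v$ satisfies $v(t)\to0$ in $L^1_{loc}(O)$.
\end{itemize}
Indeed, for $0\le\chi\in C_c^\infty(O)$, testing the equation gives $\int v(t)\chi\le C_\chi\int_0^t\!\int\bar v\Phi$.

\begin{lemma}\label{loc}
Let $B_d(x_0)\subset\CR_u$ and $\mu=\one_{B_{d/2}(x_0)}\nu_u$. Then $u(t)-P_t\mu\to0$ in $L^1(B_{d/4}(x_0))$, and
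\begin{equation}\label{point}
u(t,x_0)\le P_t\mu(x_0)+C\int_0^t\!\!\int\frac{u(\tau,y)\,dyd\tau}{(d+|x_0-y|)^{N+2s}},\qquad C=C(N,s).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a standard cut-off function, supported in $B_{d/2}(x_0)$ and equal to $1$ on $B_{d/3}(x_0)$. For $x\in B_{d/4}(x_0)$ put $\theta(\tau,y)=H(t-\tau,x-y)$. Testing the equation with $\chi\theta$ gives
$$u(t,x)=P_t(\chi\nu_u)(x)-\int_0^tP_{t-\tau}(\chi\tau^\beta u^p)(x)\,d\tau+\int_0^t\!\!\int u\,\bigl(\chi L\theta-L(\chi\theta)\bigr).$$
At the point $y$, the last bracket equals $a\,{\rm p.v.}\!\int(\chi(y')-\chi(y))\theta(y')W(y-y')\,dy'$. It is bounded by $C(d+|x-y|)^{-N-2s}$. For $|y-x|\le d/24$ or $|y-x|\ge2d$, and for the part $|y'-y|\ge d/48$ of the integral, this follows from $\int\theta=1$. On the remaining part it follows from $\theta\le Cd^{-N}$ and $|\nabla\theta|\le Cd^{-N-1}$. Both assertions follow, since $\|u\|_*<\infty$ and $\chi V_u\in L^1$.
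\end{proof}

Letting $d\to\infty$ in \eqref{point}, we see that $\CU(\emptyset)=\{0\}$.

\begin{lemma}\label{cut}
(i) Let $u\ne U$, $z\in\CS_u$ and $B=B_\rho(z)$, with $\nu_u(B\setminus\CS_u)<\infty$. There is $v\in\CU(\CS_u\cap\overline B)$ such that $v\le u$ and $z\in\CS_v$.

(ii) Let $K$ be removable. Two solutions whose singular sets lie in $K$, and whose measures agree outside $K$, coincide.
\end{lemma}

\begin{proof}
(i) Let $B'=B_{\rho/2}(z)$ and $\mu=\one_B\nu_u$. Let $v$ be generated by $\one_{B'}(u(\tau)-P_\tau\mu)_+$, and $v'$ by $\one_{\R^N\setminus B'}u(\tau)$. By Lemma~\ref{loc} and ($*$), $v\in\CU(\CS_u\cap\overline B)$ and $v'(t)\to0$ in $L^1_{loc}(B')$. Subadditivity gives $u\le v+v'+P_t\mu$. Hence $z\in\CS_v$.

(ii) Let $u_1,u_2$ be the solutions, and let $v$ be generated by $(u_1(\tau)-u_2(\tau))_+$. In the same way, $v\in\CU(K)=\{0\}$ and $u_1\le u_2+v$. We conclude by symmetry.
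\end{proof}

\begin{lemma}\label{van}
Let $u\in\CU(K)$ and $\phi\in\CC$. If $W*\phi$ is bounded on $K$, then $\Lambda_u(\phi)=0$.
\end{lemma}

\begin{proof}
Assume $K\ne\emptyset$. By Lebesgue's differentiation theorem, $\phi=0$ a.e.\ on $K$. Let $\delta={\rm dist}(\cdot,K)$, and let $z_y\in K$ be a point nearest to $y$. Then $\delta(y)\le\delta(x)+|x-y|$ and $|x-z_y|\le2(\delta(x)+|x-y|)$. Therefore
$$\int\frac{\phi(x)\,dx}{(\delta(x)+|x-y|)^{N+2s}}\le C\min\bigl\{W*\phi(z_y),\ \|\phi\|_1\delta(y)^{-N-2s}\bigr\}\le C\Phi(y).$$
By \eqref{point} with $d=\delta(x)$, we get $\int u(t)\phi\le C\int_0^t\!\int u\Phi$, which tends to $0$.
\end{proof}

\begin{lemma}\label{pt}
Let $p\ge p^*_\beta$. Then $\|u_{bW}\|_*$ is finite for all $b>0$ and tends to $0$ as $b\to0$. Points are removable.
\end{lemma}

\begin{proof}
We have $2s\alpha\le N$, so $\gamma=\frac{2s\alpha}{N+2s}<1$. Put
$$\ell(t)=\exp(Mt^{1-\gamma}),\qquad g=\min(2^{N+2s}U,\ell W),\qquad\rho=(\ell/U)^{\frac1{N+2s}}.$$
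The function $g_0=\min(2^{N+2s},W)$ satisfies $|Lg_0|\le CW$ on $\{|x|\ge1\}$. By scaling, on the set $\{\ell W<U\}=\{|x|>\rho\}$ we have
$$\prt_tg+Lg\ge(\ell'-C\ell\rho^{-2s})W\ge(\ell'-C\ell t^{-\gamma})W\ge0,$$
provided $M$ is large. Let $g_n\in C_c(\R^N)$, $n\geq1$, with $0\le g_n\uparrow W$. A positive maximum of $u_{g_n}-g$ on $(0,1]\times\R^N$ would lie in this set, which is impossible. Hence $u_W\le CW$ for $t\le1$. Thus $u_W\ne U$, and all the norms $\|u_{bW}\|_*$ are finite by subadditivity.

The scaling $u\mapsto\lambda^\alpha u(\lambda t,\lambda^{1/2s}x)$ permutes the solutions $u_{bW}$. So it fixes $v=\lim_{b\downarrow0}u_{bW}$, and $\int v(t)=t^{N/2s-\alpha}\int v(1)$ is finite and nondecreasing. But the mass of a nonzero integrable solution decreases strictly. Hence $v=0$, and $\|u_{bW}\|_*\to0$.

Finally, let $u\in\CU(\{0\})$. By Lemma~\ref{van}, $\Lambda_u(\phi)\le b\int\phi W$ for all $b>0$. Thus $u\le v=0$.
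\end{proof}

\subsection{Proof of Theorem \ref{D}}

\noindent{\it Sufficiency.} Let $K$ be negligible and $u\in\CU(K)$. By Lemma~\ref{van} and lower semicontinuity, $\Lambda_u(\Phi)=0$. Then \eqref{ineq} with $q=0$ gives $\int u(t)H(1-t,\cdot)=0$ for $t<1$. Hence $u=0$.

Now let $K=\bigcup_nK_n$ with each $K_n$ negligible, and let $u\in\CU(K)$. A removable set carries no nonzero element of $\Me$. Therefore the diffuse measure $\nu_u$ vanishes. If $\CS_u\ne\emptyset$, Baire's theorem gives a ball $B$ centred on $\CS_u$ such that $\CS_u\cap\overline B\subset K_n$ for some $n$. Lemma~\ref{cut}(i) then contradicts the removability of $K_n$. So $u\in\CU(\emptyset)$, and $u=0$.

\smallskip
\noindent{\it Necessity.} If $p<p^*_\beta$, only the empty set is removable. Let $p\ge p^*_\beta$, and suppose that $K$ is removable but not $\sigma$-negligible. Let $K_0$ be the set of $z\in K$ such that none of the sets $K\cap\overline B_\rho(z)$ is $\sigma$-negligible. By Lindel\"of's theorem, $K\setminus K_0$ lies in a $\sigma$-negligible subset of $K$. So $K_0$ is nonempty and compact, and no set $K_0\cap\overline B_\rho(z)$ with $z\in K_0$ is negligible.

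Let $\mathcal F(K')$ denote the set of nonnegative measures with finite support in $K'$. We write $|m|$ for the mass of $m$, and put
$$u^m=u_{W*m},\qquad n(m)=\|u^m\|_*.$$
The function $n$ is monotone and subadditive. By Lemma~\ref{pt}, it is finite on finitely supported measures and continuous along segments of them. The idea is that a cluster of atoms of very small total mass can imitate an atom of any given mass.

\smallskip
\noindent{\it Step 1. If $K'\subset K$ is compact and not negligible, then for every $\eps>0$ the function $n$ is unbounded on $\{m\in\mathcal F(K'):|m|\le\eps\}$.}

Suppose that it is bounded, and put $I(m)=\int u^m(\frac12)H(\frac12,\cdot)$. We claim that $I(m)\to0$ as $|m|\to0$. Otherwise there are $m_j$ with $\sum|m_j|\le\eps$ and $I(m_j)\ge c>0$. The solutions $u^{m_j}$ lie below $u^{\sum m_i}$, whose norm is finite by monotone convergence. By ($*$), a subsequence converges to a nonzero element of $\CU(K')$. This is impossible.

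Given $\eta\in(0,1)$, choose $\eps'>0$ such that $I(m)\le\eta$ whenever $|m|=\eps'$. The minimizing pair in \eqref{var}, with $T=\frac12$ and $\xi=H(\frac12,\cdot)$, has an initial value $\phi$ such that $\int W*\phi\,dm+\kappa A(\frac12)\le\eta$. By Lemmas \ref{init} and \ref{trace}, $\phi$ belongs to
$$\CC_\eta=\{\phi:\ 0\le\phi\le\Phi,\ \CE(\phi)\le C,\ \|\Phi-\phi\|_1\le C\eta^{1/r}\},$$
where $C$ does not depend on $m$ or $\eta$. This set is convex and weakly compact in $L^1$.

For a finite set $F\subset K'$ and $M>0$, the minimax theorem now provides $\phi\in\CC_\eta$ such that $\min(W,M)*\phi\le\eta/\eps'$ on $F$. These constraints are weakly closed. By the finite intersection property, some $\phi_\eta\in\CC_\eta$ satisfies $W*\phi_\eta\le\eta/\eps'$ on all of $K'$. Since $\phi_\eta\rightharpoonup\Phi$, the set $K'$ is negligible, a contradiction.

\smallskip
\noindent{\it Step 2. Let $C_2=2\|\Phi\|_\infty/a$. For $m\in\mathcal F(K_0)$ and $\eps>0$ there is $m'\in\mathcal F(K_0)$ such that $|m'|\le\eps$ and $\|u^{m'}-u^m\|_*\le C_2|m|$.}

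We replace the atoms one at a time. Write $m=m_0+b\delta_z$ with $b>0$, and put $c_z=\Phi(z)/a$. By Step 1 and continuity along segments, there are $\mu_j\in\mathcal F(K_0\cap\overline B_{1/j}(z))$ such that
$$|\mu_j|\le1/j,\qquad n(m_0+\mu_j)=n(m)+c_zb.$$
After extraction, $u_j=u^{m_0+\mu_j}$ converges to a solution $u$. By Fatou's lemma and dominated convergence, $\|(u-u_j)_+\|_*\to0$. Hence
\begin{equation}\label{defect}
\|u_j-u\|_*\to n(m)+c_zb-\|u\|_*=:c_zb'.
\end{equation}

By \eqref{point}, for each $d>0$ the functions $u^{\mu_j}$ are uniformly bounded on $(0,1)\times\{|x-z|\ge d\}$ when $j$ is large. Since $u_j\le u^{m_0}+u^{\mu_j}$, the defect \eqref{defect} concentrates at $x=z$. Let $0\le\chi\in C_c^\infty(\R^N\setminus K_0)$. The function $L\chi/\Phi$ is bounded and continuous, so
$$\int_0^1\!\!\int(u_j-u)L\chi\to c_zb'\,\frac{L\chi(z)}{\Phi(z)}=-b'\,W*\chi(z).$$
Again by \eqref{point}, the $u_j$ are uniformly bounded on $(0,1)\times{\rm supp}\,\chi$. We may therefore pass to the limit in \eqref{rough}. We find that the rough trace of $u$ outside $K_0$ is $W*(m_0+b'\delta_z)\,dx$. By Lemma~\ref{cut}(ii), $u=u^{m_0+b'\delta_z}$. Now \eqref{defect} reads
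$$n(m_0+b'\delta_z)+c_zb'=n(m_0+b\delta_z)+c_zb.$$
The left-hand side is strictly increasing in $b'$, so $b'=b$. Thus $u=u^m$, and $\|u_j-u^m\|_*\le C_2b$ for large $j$. Treating each of the original atoms of $m$ in this way gives $m'$.

\smallskip
\noindent{\it Step 3.} By Step 1, choose $m_1\in\mathcal F(K_0)$ with $|m_1|\le\frac12$ and $n(m_1)>C_2$. By Step 2, choose $m_j$ inductively with $|m_j|\le2^{-j}$ and $\|u^{m_{j+1}}-u^{m_j}\|_*\le C_22^{-j}$. The limit of $u^{m_j}$ is a nonzero solution. It belongs to $\CU(K_0)$, by ($*$) with $\bar v=u^{m_1}+\sum_j|u^{m_{j+1}}-u^{m_j}|$. This contradicts the removability of $K$. \qed

\subsection{Proof of Theorem \ref{E}}

\noindent{\it Necessity.} Let $Tr(u)=(\CS,\nu)$. Then $u\ne U$, so $\Lambda_u(\phi)<\infty$ for some $\phi\in\CC\setminus\{0\}$. Lemma~\ref{dich}(iii) gives (a) and $\int\phi^*d\nu<\infty$. We have $\int\phi V_u<\infty$, whereas by \eqref{rough} $V_u$ is not integrable near any point of $\CS$. If $p<p^*_\beta$, the continuous function $\phi^*$ must therefore vanish on $\CS$. Condition (c) follows from Lemma~\ref{cut}(i) and Theorem~\ref{D}.

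\smallskip
\noindent{\it Sufficiency for $p<p^*_\beta$.} Let $\{z_j\}$ be dense in $\CS$, and put $\tilde\nu=\nu+\sum_j\infty\cdot\delta_{z_j}$. This measure is diffuse. By (b) and \eqref{flat}, $u_{\tilde\nu}\ne U$. Lemma~\ref{dich} gives $Tr(u_{\tilde\nu})=(\CS,\nu)$.

\smallskip
\noindent{\it Sufficiency for $p\ge p^*_\beta$.} We first show that if $K$ is not removable, then $\CU(K)$ contains solutions $v$ with $\CS_v\ne\emptyset$ and $\|v\|_*$ arbitrarily small.

Suppose that $K$ carries a nonzero $\mu\in\Me$. Take $z\in{\rm supp}\,\mu$, and let $\mu_\rho$ be the restriction of $\mu$ to $B_\rho(z)$, normalized to have mass $1$. As $\rho\to0$, every limit of $u_{\mu_\rho}$ lies below $H(t,\cdot-z)$, so it vanishes by Lemma~\ref{pt}. Hence $\|u_{\mu_\rho}\|_*\to0$. We take $v=u_{\sum\mu_{\rho_j}}$, where $\rho_j$ is small and tends to $0$ fast.

Otherwise, a nonzero $v_0\in\CU(K)$ has $\nu_{v_0}=0$, so it has a singular point $z$. Lemma~\ref{cut}(i) gives $v_\rho\in\CU(K\cap\overline B_\rho(z))$ with $v_\rho\le v_0$ and $z\in\CS_{v_\rho}$. By ($*$), Lemma~\ref{pt} and dominated convergence, $\|v_\rho\|_*\to0$.

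By (a), (b) and Lemma~\ref{dich}, $\|u_\nu\|_*<\infty$. The singular set $\CS_0\subset\CS$ of $u_\nu$ consists of the points near which $\nu$ is infinite. Choose countably many balls $B_j$, centred on $\CS\setminus\CS_0$ and of finite $\nu$-measure, such that every neighbourhood of a point of $\CS\setminus\CS_0$ contains some $\overline B_j$. By (c) and Theorem~\ref{D}, there are $v_j\in\CU(\CS\cap\overline B_j)$ with $\CS_{v_j}\ne\emptyset$ and $\|v_j\|_*\le2^{-j}$.

We add these small solutions, as in Le Gall's example of non-uniqueness (see \cite[Sect.~1]{GV}). Let $u$ be generated by $\sup\{u_\nu(\tau),v_1(\tau),v_2(\tau),\dots\}$. Then
$$\sup\{u_\nu,v_1,v_2,\dots\}\le u\le u_\nu+\sum_jv_j.$$
By the lower bound, the closed set $\CS_u$ contains $\CS_0$ and meets every $\overline B_j$. So it contains $\CS$. For $0\le\chi\in C_c^\infty(\R^N\setminus\CS)$, \eqref{rough} gives
$$\sum_j\int v_j(t)\chi\le C_\chi\int_0^t\!\!\int\sum_jv_j\Phi\to0.$$
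Thus $Tr(u)=(\CS,\nu)$. \qed

\subsection{Proof of Corollary \ref{F}}

(i) Here $\alpha<1$, so $\|U\|_*<\infty$. Let $\tilde\nu$ be as above if $p<p_\beta^*$, and let $\tilde\nu=\nu$ otherwise. By Lemma~\ref{dich}(ii), $u_{\tilde\nu}$ is regular outside $\CS$. Hence $u_{\tilde\nu}\ne U$, and \eqref{flat} gives (b).

(ii) Here $\alpha\ge1$. We apply \eqref{Z} to the extension of $\phi\in\CC\setminus\{0\}$. Since $w\ge ct\Phi$, we have $Z\ge c't\Phi$ whenever $C\phi/\Phi\le t\le1$. Integrating $t^{-1-\alpha}Z$ over this set, we obtain
\begin{equation}\label{log}
\int\Phi\log^+\frac\Phi\phi<\infty,\qquad\text{and}\qquad\int\Phi^\alpha\phi^{1-\alpha}<\infty\ \text{ if }\alpha>1.
\end{equation}
So $\phi>0$ a.e. The second assertion follows from H\"older's inequality:
$$\int g^{1-1/\alpha}\Phi\le\Bigl(\int g\phi\Bigr)^{1-1/\alpha}\Bigl(\int\Phi^\alpha\phi^{1-\alpha}\Bigr)^{1/\alpha}.$$

(iii) Say that a set $F\subset B_1$ has \emph{type $M$} if there is $\phi\ge0$ such that $W*\phi\le M$ on $F$ and $\int_{B_1}\log^+(1/\phi)\le M$. By \eqref{log}, every negligible subset of $B_1$ has type $M$ for all large $M$.

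Let $B\subset B_1$ be a ball, and let $F\subset B$ be $\eps$-dense in $B$, with at most $C|B|\eps^{-N}$ points. If $W*\phi\le M$ on $F$, the mean of $\phi$ over $B$ is at most $CM\eps^{2s}$. By Jensen's inequality, $F$ does not have type $M$ when $\eps$ is small. Denote such a finite set by $F(B,M)$.

Start from $F_1=\{0\}$ and $O_0=B_1$. Given $F_j$, choose $\rho_j\le1/j$ so small that $O_j=\bigcup_{z\in F_j}B_{\rho_j}(z)$ has capacity at most $1/j$ and $\overline O_j\subset O_{j-1}$. Put
$$F_{j+1}=F_j\cup\bigcup_{z\in F_j}F(B_{\rho_j}(z),j),\qquad K=\overline{\bigcup_jF_j}.$$
Then $K\subset O_j$ for all $j$, so $K$ has zero capacity. Each nonempty relatively open subset of $K$ contains a set $F(B_{\rho_j}(z),j)$ for every large $j$. It is therefore contained in no negligible subset of $K$. By Baire's theorem and Theorem~\ref{D}, $\CU(K)$ contains a solution $u\ne0$.

If $u=u_\nu$ with $\nu$ diffuse, Lemma~\ref{dich} shows that $\nu$ is carried by $K$. Then $\nu=0$, a contradiction. \qed

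\end{document}
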